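\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Almost Linear Resolutions of Monomial Ideals]
{Almost Linear Resolutions of Monomial Ideals:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dao and Eisenbud classified the primary monomial ideals with almost linear
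resolution in terms of saturated and separated monomials. We give a short
proof of their theorem. By duality, almost linearity is the injectivity of
one map of vector spaces. For a monomial ideal this map sends each basis
vector to a basis vector or to zero. Saturation says that no basis vector
goes to zero, and separation says that no two have the same nonzero image.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a field, $S=k[x_1,\dots,x_n]$ has its standard grading,
$\mm$ is the ideal generated by the variables, and $d$ is a positive integer.
If $M$ is a finitely generated graded $S$-module, $t_s(M)$ denotes the largest
degree in which $\Tor^S_s(M,k)$ is nonzero, and
$\reg M=\max_s\{t_s(M)-s\}$.

A homogeneous ideal $I$ \emph{satisfies $N_{d,p}$} when
$$
t_s(I)=d+s\qquad\text{for } 0\le s\le p-1 .
$$
An $\mm$-primary ideal generated in degree $d$ and satisfying $N_{d,n-1}$ is
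said to have \emph{almost linear resolution}: only the last step of its
minimal resolution may fail to be linear. We assume $n\ge2$, since in one
variable the only such ideal is $\mm^d$ and there is nothing to prove.

For quadratic monomial ideals the conditions $N_{2,p}$ are understood through
the work of Fr\"oberg \cite{Fr} and of Eisenbud, Green, Hulek and Popescu
\cite{EGHP}. In arbitrary degree, Dao and Eisenbud \cite[Theorem 4.2]{DE}
described all $\mm$-primary monomial ideals with almost linear resolution.
Their result, restated as Theorem~\ref{main} below, underlies the fractal
examples and the obstructions to shelling in \cite{DE}, and it inspired a
criterion for linear resolutions in three variables \cite{DS}.

The proof in \cite{DE} resolves the duals of $S/\mm^d$ and of $\mm^d/I$,
joins the two resolutions by the horseshoe construction, and determines when
the maps between them split. It then decomposes the dual of $\mm^d/I$ into
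cyclic modules. Our purpose is to show that all of these steps can be omitted.
It is enough to map a free module minimally onto the dual of $S/I$ and to
examine this map in the single degree $1-d$. We explain why in
Section~\ref{sec_dual}, and deduce the theorem in Section~\ref{sec_mon}. The
only result we quote is graded duality for modules of finite length.

The idea of dualizing, and of reading the combinatorial conditions from
relations of degree $1-d$, is already in \cite{DE}. The criterion of
Section~\ref{sec_dual} belongs to the circle of ideas around compressed
algebras \cite{Ia,FL}, and we do not claim it as new. Its Gorenstein case is
the invertibility of the middle catalecticant matrix, as in El Khoury and
Kustin \cite{EK}. The dimension count it implies was obtained by Eisenbud,
Huneke and Ulrich \cite[Section 11]{EHU}. What we add is the observation that,
in a monomial basis, this criterion is exactly the pair of conditions found by
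Dao and Eisenbud.

Section~\ref{sec_ques} records two by-products of the argument and a question.

\section{Duality}\label{sec_dual}

Let $I\subset S$ be a homogeneous $\mm$-primary ideal, and set
$$
\omega=\Hom_k(S/I,k).
$$
This is a graded $S$-module, with $(f\varphi)(g)=\varphi(fg)$ and with
$\omega_{-j}$ dual to $(S/I)_j$. Since $\Ext^i_S(S/I,S)=0$ for $i\ne n$ and
$\Ext^n_S(S/I,S(-n))\cong\omega$, one has the following standard result.

\begin{theorem}[{\cite[Section 3.3 and Theorem 3.6.19]{BH}; see also
\cite[Section 3]{HSS}}]\label{duality}
The minimal free resolution $F_0\leftarrow\dots\leftarrow F_n$ of $S/I$ has
length $n$, and the modules $G_i=\Hom_S(F_{n-i},S(-n))$, with the dual
differentials, form the minimal free resolution of $\omega$.\qed
\end{theorem}

Write $\pi\colon G_0\to\omega$ for the augmentation, and $b_i$ for the least
degree of a generator of $G_i$. Thus $-b_0$ is the largest degree in which
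$S/I$ is nonzero, and $b_1$ is the least degree in which $\ker\pi$ is nonzero.

\begin{proposition}\label{criterion}
Suppose that $I\subset\mm^d$. Then $I$ satisfies $N_{d,n-1}$ if and only if
$\pi$ is injective in degree $1-d$. In either case $\reg I=1-b_0$.
\end{proposition}

\begin{proof}
Theorem~\ref{duality} gives $t_s(I)=t_{s+1}(S/I)=n-b_{n-1-s}$ for
$0\le s\le n-1$. Each generator of $G_{i+1}$ maps to a nonzero element of
$\mm G_i$, so $b_{i+1}>b_i$. Hence $t_s(I)-s$ is nondecreasing in $s$, and
$\reg I=t_{n-1}(I)-(n-1)=1-b_0$. Moreover
\begin{equation}\label{chain}
d\le t_0(I)\le t_1(I)-1\le\dots\le t_{n-2}(I)-(n-2)=2-b_1 .
\end{equation}
So $N_{d,n-1}$ holds if and only if $2-b_1\le d$, that is, if and only if
$\ker\pi$ vanishes in all degrees $\le 1-d$. Multiplication by $x_1$ is
injective on the free module $G_0$, so it suffices to check degree $1-d$.
\end{proof}

\section{Primary monomial ideals with almost linear resolution}\label{sec_mon}

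The first three notions below are those of \cite{DE}.

\begin{definition}
Let $s\ge0$. The \emph{$s$-shadow} of a set of monomials consists of their
monomial divisors of degree $s$.

Two monomials are \emph{$s$-separated} when their $s$-shadows are disjoint,
that is, when their greatest common divisor has degree less than $s$.

A monomial $m$ is \emph{$s$-saturated} when every monomial of degree
$\deg m-s$ divides it, that is, when all $n$ of its exponents are at least
$\deg m-s$.

The \emph{socle monomials} of an $\mm$-primary monomial ideal $I$ are the
monomials outside $I$ that are maximal under divisibility. They form a basis
of the socle of $S/I$.
\end{definition}

\begin{theorem}[Dao--Eisenbud]\label{main}
Let $I\subset S$ be an $\mm$-primary monomial ideal generated in degree $d$,
and let $N$ be the set of monomials of degree $d$ outside $I$. The following
are equivalent:
\begin{enumerate}
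\item $I$ satisfies $N_{d,n-1}$.
\item $N$ is the $d$-shadow of a set $\{m_1,\dots,m_u\}$ of
$(d-1)$-saturated, pairwise $(d-1)$-separated monomials.
\end{enumerate}
Suppose that \textup{(2)} holds, and discard any $m_i$ of degree less than
$d$, as these contribute nothing to $N$. Then the socle monomials of $I$ are
the $m_i$ together with the monomials of degree $d-1$ that divide no $m_i$.
In particular $\reg I=1+\max_i\deg m_i$, unless $u=0$, when $I=\mm^d$ and
$\reg I=d$.
\end{theorem}

Thus the $m_i$ span the part of the socle of degree at least $d$. This is the
sense in which the assertion about the socle is proved in \cite{DE}.

\begin{example}
Let $S=k[x,y,z]$. If $d=3$ and $N=\{xyz\}$, the socle monomials are
$xyz,\ x^2,\ y^2,\ z^2$. They are $2$-saturated, and their $2$-shadows
partition the six quadratic monomials, so $I$ is linearly presented.

Each condition can fail on its own. For $d=3$ and $N=\{x^2y\}$, the socle
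monomial $x^2y$ is not $2$-saturated, because $z$ does not divide it. For
$d=4$ and $N=\{x^2yz,\ xy^2z\}$, the two elements of $N$ are $3$-saturated
socle monomials, but both are divisible by $xyz$. Neither of these two ideals
is linearly presented.
\end{example}

To prove the theorem we write out the map $\pi$.

\begin{lemma}\label{basis}
Let $I$ be an $\mm$-primary monomial ideal and let $s\ge 0$. Then $\pi$ is
injective in degree $-s$ if and only if the socle monomials of $I$ are
$s$-saturated and pairwise $s$-separated.
\end{lemma}

\begin{proof}
The monomials $v\notin I$ form a basis of $S/I$. Let $\{v^*\}$ be the dual
basis of $\omega$. For a monomial $w$,
$$
w\cdot v^*=\begin{cases}(v/w)^*&\text{if $w$ divides $v$,}\\
0&\text{otherwise.}\end{cases}
$$
So $\omega$ is minimally generated by the $m^*$, where $m$ runs over the socle
monomials. We may therefore take $G_0=\bigoplus_m Se_m$, with
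$\deg e_m=-\deg m$ and $\pi(e_m)=m^*$.

In degree $-s$, the module $G_0$ has as a basis the elements $we_m$, where $w$
is a monomial of degree $\deg m-s$. Each of these maps to a basis vector or to
zero, so $\pi$ is injective in this degree exactly when no image is zero and
the nonzero images are distinct. No image is zero if and only if $w$ always
divides $m$, which says that every $m$ is $s$-saturated. For fixed $m$, the
nonzero images are the $v^*$ with $v$ in the $s$-shadow of $m$, each occurring
once. So the nonzero images are distinct if and only if these shadows are
pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{criterion} and Lemma~\ref{basis}, with $s=d-1$, give:
\begin{itemize}
\item[$(*)$] An $\mm$-primary monomial ideal contained in $\mm^d$ satisfies
$N_{d,n-1}$ if and only if its socle monomials are $(d-1)$-saturated and
pairwise $(d-1)$-separated.
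\end{itemize}
The monomials outside $I$ are the divisors of its socle monomials, so $N$ is
the $d$-shadow of the socle monomials. Thus (1) implies (2).

Now assume (2), with every $\deg m_i\ge d$. Let $M$ consist of the $m_i$ and
the monomials of degree $d-1$ that divide no $m_i$. The elements of $M$ are
$(d-1)$-saturated, and their $(d-1)$-shadows partition the monomials of degree
$d-1$ into nonempty sets. Hence no element of $M$ divides another, and every
monomial of degree less than $d$ divides an element of $M$. The monomials that
divide no element of $M$ therefore span an $\mm$-primary ideal
$J\subset\mm^d$ whose set of socle monomials is $M$.

By $(*)$, the ideal $J$ satisfies $N_{d,n-1}$; in particular it is generated
in degree $d$. The monomials of degree $d$ outside $J$ are those of $N$, so
$J=I$. This proves (1) and the description of the socle. Finally,
$\reg I=1-b_0=1+\max_{m\in M}\deg m$ by Proposition~\ref{criterion}.
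\end{proof}

\section{Questions and discussions}\label{sec_ques}

Lemma~\ref{basis} makes no assumption on the degrees of the generators of
$I$. It therefore computes the top degree in the next-to-last step of the
resolution of any primary monomial ideal. Write $\mu(m)$ for the smallest of
the $n$ exponents of a monomial $m$.

\begin{corollary}
If $I$ is an $\mm$-primary monomial ideal, then $t_{n-2}(I)-(n-2)$ is the
largest of the numbers
$$
1+\deg m-\mu(m)\qquad\text{and}\qquad 2+\deg\gcd(m,m'),
$$
where $m$ runs over the socle monomials and $\{m,m'\}$ over the pairs of
distinct socle monomials.
\end{corollary}

\begin{proof}
By \eqref{chain}, $t_{n-2}(I)-(n-2)=2-b_1$, and this is positive. For
$s\ge0$, it is at most $s+1$ if and only if $\pi$ is injective in degree $-s$.
By Lemma~\ref{basis}, this happens if and only if all the displayed numbers
are at most $s+1$.
\end{proof}

Proposition~\ref{criterion}, on the other hand, does not require monomials.
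If $I\subset\mm^d$ is homogeneous and $\mm$-primary, then $\pi$ maps
$(G_0)_{1-d}$ onto the dual of $S_{d-1}$. If a homogeneous basis of the socle
of $S/I$ has degrees $\sigma_1,\dots,\sigma_r$, comparing dimensions gives
$$
\sum_{i=1}^r\binom{\sigma_i-d+n}{n-1}\ \ge\ \binom{n+d-2}{n-1},
$$
with equality exactly when $I$ satisfies $N_{d,n-1}$. The equality for almost
linear ideals is formula (1) of \cite[Section 11]{EHU}. For monomial ideals,
it counts the monomials of degree $d-1$ by means of the partition into shadows
used in the proof of Theorem~\ref{main}.

The chain \eqref{chain} also shows that, for $1\le p\le n-1$, an
$\mm$-primary ideal $I\subset\mm^d$ satisfies $N_{d,p}$ if and only if
$b_{n-p}\ge n-p-d+1$. The case $p=n-1$ is easy because it involves only the
relations of $\omega$. The next case involves its second syzygies.

\begin{question}
Is there a useful description, in terms of socle monomials, of the
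$\mm$-primary monomial ideals satisfying $N_{d,n-2}$?
\end{question}

\end{document}
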